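\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}\newcommand{\Q}{\mathbb Q}
\newcommand{\Ahat}{\hat{\mathrm A}}\newcommand{\B}{\mathrm B}
\newcommand{\Aut}{\operatorname{Aut}}\newcommand{\NAut}{\operatorname{NAut}}
\newcommand{\SL}{\mathrm{SL}}

\title{Wide Bands without Large Coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every dimension $n\geq4$, we construct a closed spin manifold which is iso-enlargeable but not enlargeable. This answers a question of Gromov. The manifold has no metric of positive scalar curvature, but for $n\geq5$ each of its non-trivial connected coverings has a complete metric of uniformly positive scalar curvature. We also construct enlargeable manifolds without a hyperspherical covering, and manifolds with a hyperspherical but no hypereuclidean covering. Hence no implication between these four largeness properties can be reversed, which solves a problem of Zeidler. In the positive direction, we show that a manifold with torsion-free hyperbolic or non-positively curved fundamental group is rationally essential if and only if its product with a torus of large dimension is iso-enlargeable.
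\end{abstract}

\maketitle

\section{Introduction}

Gromov and Lawson \cite{GL80a,GL83} called a closed oriented $n$-manifold $M$ \emph{enlargeable} if its coverings admit arbitrarily contracting maps of non-zero degree to $S^n$. In his work on the width of Riemannian bands, Gromov \cite[Section~4]{Gro} replaced coverings by local isometries $N\to M$, where $N$ may be incomplete. The resulting property is called \emph{iso-enlargeability}. It holds precisely if arbitrarily wide overtorical bands can be immersed into $M$. Gromov left open whether this gives any new closed manifolds.

\begin{Question}[{\cite[p.~659]{Gro}}]\label{q:gromov}
Is every closed iso-enlargeable manifold enlargeable?
\end{Question}

Zeidler \cite{Z20} studied iso-enlargeability by index theory and placed it at the end of the following chain (see Section~\ref{sec:large} for the definitions).
\begin{equation}\label{eq:chain}
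\begin{gathered}
M\text{ has a hypereuclidean covering}\ \Rightarrow\ M\text{ has a hyperspherical covering}\\
\Rightarrow\ M\text{ is enlargeable}\ \Rightarrow\ M\text{ is iso-enlargeable}.
\end{gathered}
\end{equation}

\begin{Question}[{\cite[Sections~4 and~7.4]{Z20}}]\label{q:zeidler}
Which of the implications \eqref{eq:chain}, or of their $\Ahat$-variants, can be reversed for closed manifolds?
\end{Question}

Much is known about the consequences of these properties. An iso-enlargeable spin manifold has no metric of positive scalar curvature \cite{Z22,Z20}. Its maximal Rosenberg index is non-zero by a theorem of Kubota \cite{Kub}, which extends that of Hanke and Schick \cite{HS} for enlargeable manifolds. Recently, positive scalar curvature has been excluded on all rationally essential manifolds \cite{OAI}, and on all spin manifolds with a non-zero higher $\Ahat$-genus \cite{MWXYZ}. None of this compares the properties in \eqref{eq:chain} with each other. The closest result in that direction is due to Brunnbauer and Hanke \cite{BH}. They found essential manifolds which are not enlargeable, and enlargeable manifolds whose \emph{universal} covering is not hyperspherical. As pointed out in \cite{Z20}, it remained possible that all four properties coincide.

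We prove three results. \emph{Firstly}, the answer to Question~\ref{q:gromov} is negative. In fact, wide bands can obstruct positive scalar curvature on a manifold although there is no obstruction at all on any of its other coverings.

\begin{Theorem}\label{thm:A}
For every $n\geq4$, there is a closed stably parallelizable $n$-manifold $M$ which is iso-enlargeable but not enlargeable. If $n\geq5$, then every connected covering of $M$ other than $M$ itself admits a complete metric of uniformly positive scalar curvature.
\end{Theorem}

The bands come from a \emph{near action} of the fundamental group, that is, an action which is only defined near infinity. The group is generated by symmetries of an Eilenberg swindle, and this prevents the bands from being realized by an actual action. The proof also shows that the coarse index of every non-trivial connected covering of $M$ vanishes. This bears on the comparison of coarse index theory with band methods proposed in \cite[Section~7.3]{Z20}.

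\emph{Secondly}, the other two implications are strict as well. Here the fundamental groups are quite classical.

\begin{Theorem}\label{thm:B}
Let $n\geq4$, let $F\subset\SL_2(\Z)$ be a free subgroup of rank two and finite index, and let $\Gamma_1=(\Z^2\rtimes F)\times\Z^{n-2}$. There are closed stably parallelizable $n$-manifolds $M_1$ and $M_2$ with fundamental groups $\Gamma_1$ and $\Gamma_1*\Z$ such that
\begin{enumerate}
\item[(i)] $M_1$ is enlargeable, even by finite coverings, but has no hyperspherical covering,
\item[(ii)] $M_2$ has a hyperspherical covering, but no hypereuclidean covering.
\end{enumerate}
\end{Theorem}

For a stably parallelizable manifold, each of the four properties agrees with its $\Ahat$-variant. We thus obtain a complete answer to Question~\ref{q:zeidler} in dimensions $n\geq4$.

\begin{Corollary}
In each dimension $n\geq4$, none of the implications \eqref{eq:chain}, and none of their $\Ahat$-variants, can be reversed for closed spin manifolds.
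\end{Corollary}

\emph{Finally}, we determine what iso-enlargeability detects, up to products with tori, for a large class of groups.

\begin{Theorem}\label{thm:C}
Let $M$ be a closed connected oriented $n$-manifold, and suppose that $\Gamma=\pi_1M$ is torsion-free hyperbolic or the fundamental group of a compact non-positively curved manifold or polyhedron. For $0\leq j\leq n$, the following are equivalent:
\begin{enumerate}
\item[(i)] the image of $\Ahat(M)\cap[M]$ has a non-zero component in $H_j(\B\Gamma;\Q)$,
\item[(ii)] $M\times T^k$ is $\Ahat$-iso-enlargeable in dimension $j+k$ for all large $k$.
\end{enumerate}
In particular, $M$ is rationally essential if and only if $M\times T^k$ is iso-enlargeable for all large $k$.
\end{Theorem}

Theorem~\ref{thm:A} is proved in Sections~\ref{sec:near}--\ref{sec:psc}, Theorem~\ref{thm:B} in Section~\ref{sec:hyper}, and Theorem~\ref{thm:C} in Section~\ref{sec:stable}. Our examples are not aspherical. This and other open problems are discussed in Section~\ref{sec:open}.

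\section{Largeness and surgered tori}\label{sec:large}

In this section, we recall the definitions and reduce questions about our manifolds to questions about finite complexes.

A map $N\to S^j$ is \emph{constant at infinity} if it sends $\partial N$ and the complement of a compact set to the base-point $*$. Homotopies of such maps are constant outside a fixed compact set. We write $\kappa\colon\R^j\to S^j$ for a fixed smooth map of degree one which equals $*$ outside the open unit ball.

\begin{Definition}
A connected oriented Riemannian $n$-manifold is \emph{$\varepsilon$-hyperspherical} if it has an $\varepsilon$-Lipschitz map to $S^n$ which is constant at infinity and of non-zero degree. It is \emph{hyperspherical} if this holds for all $\varepsilon>0$, and \emph{hypereuclidean} if it has a proper Lipschitz map to $\R^n$ of non-zero degree.

A closed oriented manifold $M$ is \emph{enlargeable} if for each $\varepsilon>0$ it has an $\varepsilon$-hyperspherical covering. It is \emph{iso-enlargeable} if for each $\varepsilon>0$ there is a local isometry $N\to M$, where $N$ is $\varepsilon$-hyperspherical and possibly incomplete.
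\end{Definition}

The \emph{$\Ahat$-variants in dimension $j$} use maps $f$ to $S^j$ or $\R^j$ and the $\Ahat$-degree $\langle\Ahat(N)\cup f^*\omega,[N]\rangle$, where $\omega$ generates the compactly supported top cohomology of the target.

Finite complexes carry a fixed piecewise Riemannian length metric, which is lifted to coverings. A continuous map to $S^j$ is \emph{$\varepsilon$-slow} if it is constant at infinity and sends unit balls to sets of diameter at most $\varepsilon$. The following standard lemma underlies the homological invariance of largeness \cite{BH}.

\begin{Lemma}\label{lem:average}
Let $u\colon Y\to X$ be a map of finite connected complexes which is an isomorphism on $\pi_1$. There is a constant $C$ such that the following holds for every connected covering $\bar X$ and the induced map $\bar u\colon\bar Y\to\bar X$.
\begin{enumerate}
\item[(i)] For $\varepsilon<1/C$, every $\varepsilon$-slow map $\bar Y\to S^j$ is homotopic to $f'\circ\bar u$, where $f'$ is $C\varepsilon$-Lipschitz and constant at infinity.
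\item[(ii)] Every proper Lipschitz map $\bar Y\to\R^j$ is at bounded distance from $f'\circ\bar u$, where $f'$ is proper and Lipschitz.
\end{enumerate}
\end{Lemma}

\begin{proof}
Choose $y_0\in\tilde Y$ and a compactly supported Lipschitz function $\varphi\geq0$ on $\tilde X$ whose translates form a partition of unity. Lift the given map $f$ to $\tilde Y$ and set
\begin{equation}\label{eq:average}
f'(x)=\sum_{\gamma\in\pi_1X}\varphi(\gamma^{-1}x)\,f(\gamma y_0).
\end{equation}
In case (i), the sum is taken in $\R^{j+1}$ and projected radially to $S^j$. The map $f'$ descends to $\bar X$. The points $\gamma y_0$ which contribute near a given $x$ form a set of uniformly bounded size and diameter. This gives all estimates, and the homotopy in (i) runs along short geodesics.
\end{proof}

Fix $n\geq4$ and put $A=\Z^n=\pi_1T^n$. Let $A\to\Gamma$ be a homomorphism to a finitely presented group. We attach $1$- and $2$-handles to $T^n\times[0,1]$ along $T^n\times\{1\}$ so as to obtain a stably framed bordism $W_\Gamma$ with fundamental group $\Gamma$. We denote its other end by $M_\Gamma$. The dual handles have index at least $n-1\geq3$. Hence $M_\Gamma\to W_\Gamma$ is $2$-connected and $\pi_1M_\Gamma=\Gamma$.

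A \emph{model} is a finite connected complex $X$ with a map $W_\Gamma\to X$ which is an isomorphism on $\pi_1$. A connected covering $\bar X$ induces a connected covering $\bar M$ of $M_\Gamma$ and a covering $\bar T$ of $T^n$, which is usually disconnected. These are properly bordant in $\bar X$. So a map defined on $\bar X$ has the same degree on both, and Lemma~\ref{lem:average} yields:

\begin{Corollary}\label{cor:model}
Let $X$ be a model and $\bar X$ a connected covering.
\begin{enumerate}
\item[(i)] Up to a factor in $\varepsilon$ which does not depend on the covering, and for small $\varepsilon$, the manifold $\bar M$ is $\varepsilon$-hyperspherical if and only if some $\varepsilon$-slow map $\bar X\to S^n$ has non-zero degree on $\bar T$.
\item[(ii)] If $\bar M$ is hypereuclidean, then some proper Lipschitz map $\bar X\to\R^n$ has non-zero degree on $\bar T$.
\end{enumerate}
\end{Corollary}

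\section{Near actions and wide bands}\label{sec:near}

In this section, we produce immersed bands from near actions. For near actions in general, we refer to Cornulier \cite{Cor}.

Let $L=\Z^{n-1}$. A \emph{graded set} is a free $L$-set $U$ with an $L$-invariant \emph{height} $h\colon U\to\N$ such that each set $\{h\leq k\}$ consists of finitely many orbits. An \emph{isomorphism} of graded sets is an $L$-equivariant bijection which changes the height by a bounded amount. We write $\Aut(U)$ for the automorphism group. A \emph{near automorphism} is an isomorphism between two subsets of $U$ whose complements consist of finitely many orbits. Two of them are identified if they agree outside finitely many orbits. They form a group $\NAut(U)$, and a \emph{near action} is a homomorphism to this group.

Let $P$ be a compact connected Riemannian manifold, possibly with boundary, with a near action of $\pi_1P$ on $U$. Choose a finite open cover $(P_i)$ and a constant cocycle $\gamma_{ij}\in\pi_1P$ which defines the universal covering. Choose also a subordinate partition of unity $(\varphi_i)$ and representatives of the near automorphisms $\gamma_{ij}$. For $c_0$ large, these representatives are defined and satisfy the cocycle identities on $\{h\geq c_0\}$. On $P_i\times\{h\geq c_0\}$, put
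\[
h_i(x,y)=\sum_j\varphi_j(x)\,h(\gamma_{ji}y).
\]
Since the numbers $h(\gamma_{ji}y)-h(y)$ are bounded, both $h_i-h$ and $|dh_i|$ are bounded. For $c$ much larger than $c_0$, the maps $(x,y)\mapsto(x,\gamma_{ji}y)$ identify the open sets $\{h_i>c\}$ and $\{h_j>c\}$ over $P_i\cap P_j$. Gluing gives a manifold $\tilde V$ with a local diffeomorphism to $P$. It is Hausdorff because its part over $P_i$ is an open subset of $P_i\times U$.

The group $L$ acts freely on $\tilde V$, and the functions $h_i$ descend to a proper function $h_V\colon V=\tilde V/L\to(c,\infty)$ with bounded gradient. Together with a classifying map of $\tilde V\to V$, we obtain a proper map
\begin{equation}\label{eq:end}
V\to(c,\infty)\times T^{n-1}.
\end{equation}
Other choices only change $V$ at bounded height and $h_V$ by a bounded function. If $P$ is a closed oriented $n$-manifold, we call the degree of \eqref{eq:end} the \emph{degree} of the near action.

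\begin{Proposition}\label{prop:near}
Suppose that $\Gamma$ has a near action whose restriction to $A=\pi_1T^n$ has non-zero degree. Then $M_\Gamma$ is iso-enlargeable.
\end{Proposition}

\begin{proof}
The construction applied to $P=W_\Gamma$ gives a proper bordism. So \eqref{eq:end} has non-zero degree for $P=M_\Gamma$ as well. Lift its second component to a smooth $L$-equivariant map $\psi\colon\tilde V\to\R^{n-1}$. Given $R>0$, the band $\{c+1\leq h_V\leq c+1+2R\}$ is compact in $V$. Therefore $\psi$ is proper and has bounded differential on its preimage in $\tilde V$. The map
\[
\kappa\Big(\frac{h_V-c-1-R}{R},\ \delta\psi\Big)\colon\tilde V\to S^n
\]
is constant at infinity and has non-zero degree. Its differential is arbitrarily small if first $R$ is taken large and then $\delta$ small. Now restrict to a component of $\tilde V$ on which the degree is non-zero.
\end{proof}

\begin{Example}\label{ex:swindle}
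Let $Z$ be the disjoint union of two copies of $\Z^n=\Z\times L$, graded by the absolute value of the first coordinate. We let $a\in A$ translate the first copy by $(a_1,\dots,a_n)$ and the second by $(-a_1,-a_2,a_3,\dots,a_n)$. Let $Z_+$ and $Z_-$ be the subsets where the first coordinate is non-negative and negative, respectively. The action restricts to near actions on $Z_\pm$.

The near action on $Z_+$ has degree $\pm2$. Indeed, $V$ consists of two half-cylinders over $T^{n-1}$, and they contribute the same sign because the two translation actions differ by a matrix of determinant one. Moreover, each single element $a\in A$ is represented by an automorphism of $Z_+$, because one half-space loses as many $L$-orbits as the other gains.

Let $\mathcal W$ be the set of finite words in the letters $1$ and $2$, including the empty word $\varnothing$. We put
\[
Y=Z_+\sqcup(\mathcal W\times Z),\qquad h(w,z)=|w|+h(z),
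\]
where $A$ acts on $\mathcal W\times Z$ through the second factor. An actual action has degree zero, since \eqref{eq:end} then extends to a proper map to $\R\times T^{n-1}$ which misses the negative heights. So the near action on $Y$ has degree $\pm2$.

Define $s_1,s_2\colon Y\to Y$ by $s_i(w,z)=(iw,z)$ on $\mathcal W\times Z$, and by $s_1(z)=z$ and $s_2(z)=(\varnothing,z)$ on $Z_+$. These are isomorphisms onto disjoint subsets $Y_1,Y_2\subset Y$, and they commute with the near action. The complements are
\[
Y\setminus Y_1=(\{\varnothing\}\cup2\mathcal W)\times Z,\qquad
Y\setminus Y_2=Z_+\sqcup(\{\varnothing\}\times Z_-)\sqcup(1\mathcal W\times Z).
\]
Both are unions of full copies of $Z$. Hence the near action on each $Y\setminus Y_i$ lifts to a homomorphism $A\to\Aut(Y\setminus Y_i)$.
\end{Example}

\section{The group}\label{sec:group}

In this section, we encode the self-similarity of Example~\ref{ex:swindle} in a finitely presented group.

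We call a graded set \emph{big} if, for large $k$, the number of orbits in $\{h\leq k\}$ lies between two positive multiples of $2^k$. The sets $Y$, $Y_i$ and $Y\setminus Y_i$ are big. Any two big sets are isomorphic, because the $m$-th orbit in order of height has height $\log_2m+O(1)$. If $P$ is big, then so are $P\times\N$ and $P\times\Z$ with the height $h(y)+|m|$.

A \emph{swap} is an automorphism of order two which interchanges two disjoint big subsets and fixes all other points. Let $\mathsf V$ denote Thompson's group, which is finitely presented, infinite and simple \cite{CFP}.

\begin{Lemma}\label{lem:swaps}
Let $U$ be a graded set.
\begin{enumerate}
\item[(i)] Each swap of $U$ lies in the image of a homomorphism $\mathsf V\to\NAut(U)$.
\item[(ii)] If $P\subset U$ and $U\setminus P$ are big, then $\Aut(P)$ is contained in an acyclic subgroup of $\Aut(U)$ which is generated by swaps.
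\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Identify the support of the swap with $(1\mathcal W\sqcup2\mathcal W)\times L$, graded by word length, so that the swap changes the first letter. Prefix replacement defines a near action of $\mathsf V$ on this set, and changing the first letter is an element of $\mathsf V$.

(ii) Choose $P=P_0\subset P_1\subset\dots\subset U$ with big differences, and let $D=\bigcup_k\Aut(P_k)$. We may identify $P_{k+1}$ with $P_k\times\Z$ so that $P_k=P_k\times\{0\}$. For $g\in\Aut(P_k)$, let $\phi(g)$ act by $g$ on each copy with positive index. If $v$ is the shift by $-1$, then $g=v\phi(g)v^{-1}\phi(g)^{-1}$. So $D$ is binate in the sense of Berrick, and binate groups are acyclic \cite{Ber}.

On two copies of $P_k$, the automorphism $g\sqcup g^{-1}$ is a product of two swaps. The first interchanges the copies via $g$ and the second via the identity. The same holds for infinitely many pairs of copies at once. Now $g$ is the product of $g\sqcup g^{-1}$ on the pairs $(0,1),(2,3),\dots$ and of $g\sqcup g^{-1}$ on the pairs $(1,2),(3,4),\dots$. Hence $D$ is generated by swaps.
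\end{proof}

\begin{Proposition}\label{prop:group}
There are finitely presented groups $G$ and $\Gamma$, a homomorphism $A\times G\to\Gamma$, and elements $t_1,t_2\in\Gamma$ with the following properties.
\begin{enumerate}
\item[(i)] The group $\Gamma$ is generated by $t_1$, $t_2$ and the image of $A\times G$. Neither $G$ nor $\Gamma$ has a non-trivial finite quotient.
\item[(ii)] We have $t_i^{-1}at_i=a\,r_i(a)$ for all $a\in A$, where $r_1,r_2\colon A\to G$ are homomorphisms which induce stably null-homotopic maps $T^n\to\B G$.
\item[(iii)] For each $a\in A$, the element $t_1^{-1}t_2\,a\,t_2^{-1}t_1$ lies in the image of $G$.
\item[(iv)] The group $\Gamma$ has a near action whose restriction to $A$ has non-zero degree.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $U=Y\sqcup Y_0$, where $Y$ is as in Example~\ref{ex:swindle} and $Y_0=P\sqcup Q$ is a union of two big sets on which $A$ acts trivially. We first find the relations in $\NAut(U)$.

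Choose swaps $\sigma_1$ of $Y_1$ with $P$ and $\sigma_2$ of $Y\setminus Y_1$ with $Q$. Then $\sigma_2\sigma_1$ maps $Y$ onto $Y_0$. Let $\sigma_i'$ be the swap of $Y_0$ with $Y_i$ given by $s_i(\sigma_2\sigma_1)^{-1}$, and put
\begin{equation}\label{eq:t}
t_i=\sigma_i'\sigma_2\sigma_1 .
\end{equation}
Then $t_i|_Y=s_i$. Each of the four swaps $\sigma$ in \eqref{eq:t} fixes $Y_1=t_1Y$ or $Y_2=t_2Y$ pointwise. So it has the form $\sigma=t_k\,g_\sigma t_k^{-1}$ with $k\in\{1,2\}$ and a swap $g_\sigma$ of $Y_0$.

The near automorphism $t_i^{-1}at_i$ agrees with $a$ on $Y$. On $Y_0$, it is supported in $t_i^{-1}(Y\setminus Y_i)$, which is big and has the big complement $t_i^{-1}Y_0$. By Example~\ref{ex:swindle} and Lemma~\ref{lem:swaps}(ii), we have $t_i^{-1}at_i=a\,r_i(a)$. Here $r_i$ is a homomorphism from $A$ to an acyclic group $D_i\subset\Aut(Y_0)$ generated by swaps. As $\B D_i$ is stably contractible, the map $T^n\to\B D_i$ is stably null-homotopic. By compactness, it is so already in a finite connected subcomplex $K_i\subset\B D_i$.

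Let $e_1,\dots,e_n$ be the basis of $A$. The element $q_m=t_1^{-1}t_2e_mt_2^{-1}t_1$ is represented by an automorphism of $t_1^{-1}Y_2$. This is a big subset of $Y_0$ with big complement, so $q_m$ is a product of swaps of $Y_0$.

Fix such product expressions for the $q_m$ and for the images of finite generating sets of $\pi_1K_1$ and $\pi_1K_2$. Take one copy of $\mathsf V$, as in Lemma~\ref{lem:swaps}(i), for each swap which occurs in them and for each $g_\sigma$. Let $G$ be the free product of these copies with $\pi_1K_1$ and $\pi_1K_2$, modulo the chosen expressions for the generators of the $\pi_1K_i$. Then $G$ is finitely presented and maps to $\NAut(Y_0)$. It is generated by copies of $\mathsf V$, so it has no non-trivial finite quotient. We now regard $q_m$ and $g_\sigma$ as elements of $G$, and $r_i$ as the homomorphism $A\to\pi_1K_i\to G$.

Let $\Gamma$ be generated by $A\times G$, $t_1$ and $t_2$, subject to the relations
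\[
t_i^{-1}e_mt_i=e_m\,r_i(e_m),\qquad t_1^{-1}t_2e_mt_2^{-1}t_1=q_m,
\]
and to \eqref{eq:t} with each $\sigma$ replaced by $t_kg_\sigma t_k^{-1}$. All relations hold in $\NAut(U)$, which proves (iv). Properties (ii) and (iii) hold by construction. In a finite quotient of $\Gamma$, the image of $G$ is trivial. Then the $t_i$ are trivial by \eqref{eq:t}, and the $e_m$ are trivial because they are conjugate to the $q_m$. This proves (i).
\end{proof}

Acyclic groups without finite quotients also play a role in the examples of \cite{BH}. The point here is that the relations above are compatible with a near action of non-zero degree.

\section{Positive scalar curvature on the coverings}\label{sec:psc}

In this section, we prove Theorem~\ref{thm:A}. Let $\Gamma$ be the group from Proposition~\ref{prop:group}. We push the components of $\bar T$ to infinity, in the spirit of Block and Weinberger \cite{BW}.

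Let $\Omega$ be a transitive $\Gamma$-set. We define a graph whose vertices are the $A$-orbits $O\subset\Omega$. We join $O$ to $gO$ for each $g$ in a fixed finite generating set of $G$. If $G$ fixes $O$ pointwise, then $a\,t_io=t_i\,a\,r_i(a)o=t_i\,ao$ for $o\in O$. So $t_1O$ and $t_2O$ are $A$-orbits, and in this case we join $O$ to both of them. The graph is locally finite.

\begin{Lemma}\label{lem:graph}
If $\Omega$ has more than one point, then every component of this graph is infinite.
\end{Lemma}

\begin{proof}
Let $\mathcal C$ be a finite component. The group $G$ permutes its vertices and has no non-trivial finite quotient, so it preserves each orbit $O\in\mathcal C$. It commutes with the transitive action of $A$ on $O$. Hence it acts on $O$ through a quotient of $A$. Such a quotient is residually finite, so $G$ fixes $O$ pointwise.

It follows that $t_1$ and $t_2$ map $\mathcal C$ injectively, and hence bijectively, to itself. For $o\in O\in\mathcal C$, the point $t_1^{-1}t_2o$ therefore lies in an orbit of $\mathcal C$ and is fixed by $G$. By Proposition~\ref{prop:group}(iii), this gives $ao=o$ for all $a\in A$. So the orbits in $\mathcal C$ are points. They form a finite $\Gamma$-invariant set, which must be $\Omega$. As $\Gamma$ has no non-trivial finite quotient, $\Omega$ is a point.
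\end{proof}

\begin{Proposition}\label{prop:null}
There is a model $X$ such that $M_\Gamma\to X$ is $2$-connected and the following holds. For every non-trivial connected covering $\bar X$, the map $\bar M\to\bar X$ extends to a proper map on a spin manifold with boundary $\bar M$.
\end{Proposition}

\begin{proof}
Build $\B\Gamma$ from $W_\Gamma$ by attaching cells of dimension at least three. Choose a finite connected complex $K\subset\B G$ which contains loops representing the generators of $G$, and in which the maps $\rho_i\colon T^n\to K$ induced by $r_i$ are stably null-homotopic. The homomorphism $A\times G\to\Gamma$ induces a map $\mu\colon T^n\times K\to\B\Gamma$ which extends the inclusion of $T^n\times\{*\}$.

The graph $(\mathrm{id},\rho_i)\colon T^n\to T^n\times K$ is stably homotopic to the inclusion of $T^n\times\{*\}$. So the two are spin bordant in $T^n\times K$, and we fix such bordisms. By Proposition~\ref{prop:group}(ii), the map $\mu\circ(\mathrm{id},\rho_i)$ is freely homotopic to the inclusion $T^n\to\B\Gamma$, with the base-point moving along $t_i$. Let $X\subset\B\Gamma$ be a finite subcomplex which contains $W_\Gamma$, the image of $\mu$ and these two homotopies.

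Let $\bar X$ correspond to the transitive $\Gamma$-set $\Omega$. The components $T_O$ of $\bar T$ are indexed by the $A$-orbits $O\subset\Omega$. Each edge of our graph gives a proper spin bordism in $\bar X$ between the corresponding components, as follows.
\begin{itemize}
\item For a generator $g$ of $G$, moving $T^n$ along the corresponding loop in $K$ lifts to a homotopy between $T_O$ and $T_{gO}$.
\item If $G$ fixes $O$ pointwise, then $T_O\times K$ is a component of the covering of $T^n\times K$ induced by $\mu$. The fixed bordism lifts to a bordism from $T_O$ to the lifted graph of $\rho_i$. The free homotopy then moves this graph to $T_{t_iO}$.
\end{itemize}
All these bordisms stay within a uniformly bounded distance of $T_O$.

By Lemma~\ref{lem:graph}, we can choose a ray from each vertex of the graph in such a way that every edge is used only finitely often. Indeed, exhaust each component by finite sets whose complements have only infinite components, and let each ray avoid the largest of these sets which does not contain its starting point. Concatenating the bordisms along the rays gives a proper spin null-bordism of $\bar T$. We finally attach the covering of $W_\Gamma$.
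\end{proof}

We need a locally finite version of the bordism theorem of Gromov and Lawson \cite{GL80b}. We include the proof, which follows the compact case.

\begin{Proposition}\label{prop:bordism}
Let $M$ be a closed connected spin manifold of dimension $n\geq5$ and $M\to X$ a $2$-connected map to a finite complex. Let $\bar X$ be a covering. Suppose that $\bar M\to\bar X$ extends to a proper map on a spin manifold $W$ with $\partial W=\bar M$. Then $\bar M$ admits a complete metric of uniformly positive scalar curvature.
\end{Proposition}

\begin{proof}
We may assume that $X$ is obtained from $M$ by attaching finitely many cells of dimension at least three. Choose a locally finite handle decomposition of $W$ relative to $\bar M$, ordered by index. We remove the handles of index $q=0,1,2$ in turn. Suppose that there are none of index less than $q$.

By cellular approximation, the cores of the $q$-handles can be deformed in $\bar X$ into $\bar M$, relative to their boundaries and by a proper homotopy. Each core thus combines with a disc in $\bar M$ to a $q$-sphere which is null-homotopic in $\bar X$. Since $2q<n$, we can realize these spheres as a locally finite family of disjoint embedded spheres in the level above the $q$-handles. By general position, each meets the belt sphere of its own handle once transversally and misses the other belt spheres. As the level is spin, the spheres have normal framings for which the trace $C$ of the surgeries is spin. The null-homotopies extend the proper map over $C$.

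Cut $W$ at this level and insert $C\cup-C$. The $(q+1)$-handles of $C$ cancel the $q$-handles, and the handles of $-C$ have index $n-q\geq3$. After reordering, no handles of index at most $q$ remain.

In the end, all handles have index at least three. Reading $W$ backwards, we obtain $\bar M$ from a disjoint union of spheres by finitely many rounds of locally finite surgeries of codimension at least three. Start with round unit spheres. The construction of \cite{GL80b} performs each surgery in an arbitrarily thin tube, with an arbitrarily small decrease of the lower scalar curvature bound (see also \cite{BD}). It first bends the metric into a cylinder over the boundary of a thinner tube, which does not shorten any curve. We make each such cylinder at least one unit long before attaching the handle. A divergent curve then either crosses infinitely many of these cylinders, or eventually projects to a divergent curve in the previous manifold without gaining length. So completeness is preserved in each round.
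\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The manifold $M=M_\Gamma$ is iso-enlargeable by Propositions~\ref{prop:near} and~\ref{prop:group}(iv). Let $X$ be as in Proposition~\ref{prop:null}. On a non-trivial connected covering $\bar X$, every map to $S^n$ which is constant at infinity has degree zero on $\bar M$, by bordism invariance. On $X$ itself, $\varepsilon$-slow maps are null-homotopic for small $\varepsilon$. By Corollary~\ref{cor:model}, $M$ is not enlargeable. The last assertion follows from Propositions~\ref{prop:null} and~\ref{prop:bordism}.
\end{proof}

\begin{Remark}
For every $n\geq4$, Proposition~\ref{prop:null} shows that the fundamental class of a non-trivial connected covering $\bar M$ vanishes in the locally finite KO-homology of $\bar X$. As $\bar M\to\bar X$ is a coarse equivalence, the coarse index of $\bar M$ vanishes. In contrast, $M$ has infinite $\mathcal{KO}$-width by \cite[Theorem~6.1]{Z20}, and hence non-zero maximal Rosenberg index by \cite{Kub}.
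\end{Remark}

\section{Hyperspherical and hypereuclidean coverings}\label{sec:hyper}

In this section, we prove Theorem~\ref{thm:B}. Let $F$ act on $\R^n=\R^2\times\R^{n-2}$ through the first factor, so that $\Gamma_1=A\rtimes F$. Let $\mathcal T$ be the $4$-valent Cayley tree of $F$. The torus bundle $X_1=(\mathcal T\times T^n)/F$ is aspherical, so it is a model for $M_1=M_{\Gamma_1}$. In each covering of $X_1$, the manifold $\bar T$ is the union of the fibres over the vertices. For a subgroup $\Lambda\subset F$ of finite index, we consider the covering
\[
E_\Lambda=(\mathcal T\times\R^n)/\Lambda .
\]
We show that slow maps exist if $\Lambda$ is chosen after $\varepsilon$, but not if it is chosen before. The first statement is related to the bounded homotopies of Calder and Siegel \cite{CS} and their use by Dranishnikov \cite{Dra}.

\begin{Proposition}\label{prop:slow}
For each $\varepsilon>0$, there are a subgroup $\Lambda\subset F$ of finite index and an $\varepsilon$-slow map $E_\Lambda\to S^n$ which has degree one on each fibre.
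\end{Proposition}

\begin{proof}
Below, $C$ denotes constants which depend only on $n$. The action of $F$ on the circle $S^1$ of rays in $\R^2$ is topologically amenable \cite[Theorem~5.4.1]{BO}. So there are $R\geq1$ and a continuous equivariant map $\nu$ from $\mathcal T\times S^1$ to the probability measures on the vertices of $\mathcal T$ such that
\[
\operatorname{supp}\nu(z,\xi)\subset B(z,R),\qquad
\|\nu(z,\xi)-\nu(z',\xi)\|_1\leq\varepsilon\quad\text{if }d(z,z')\leq1 .
\]
Choose $\Lambda$ such that all balls of radius $R+2$ embed into the finite graph $\mathcal T/\Lambda$.

\emph{Step 1: a map of bounded variation on balls.} An oriented plane bundle over a graph is trivial. So there is a map $f_0\colon(\mathcal T\times\R^2)/\Lambda\to S^2$ which is smooth over each edge, has degree one on each fibre, and is constant outside a compact subset of $\{x\neq0\}$. Let $\ell\geq1$ bound its derivative in the direction of $\mathcal T$.

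Draw $\mathcal T/\Lambda$ in $\R^2\subset\R^{n-2}$ with straight edges in general position, so that each point lies on at most four edges. After scaling, we get a map $\eta\colon\mathcal T/\Lambda\to\R^{n-2}$ such that each edge has length at least $\ell$ and each unit ball meets at most four edges. Using a fixed smooth smash product map $S^2\times S^{n-2}\to S^n$, define
\[
f(z,x,y)=f_0(z,x)\wedge\kappa(y-\eta(z)),\qquad(z,x,y)\in\mathcal T\times\R^2\times\R^{n-2}.
\]
This is $\Lambda$-invariant and has degree one on each fibre. Fix $(x,y)$. On a given edge, $f$ is constant outside an interval of length $2/|\eta'|$, and its speed is at most $C(\ell+|\eta'|)\leq2C|\eta'|$. In a ball of radius $R+1$, it is non-constant on at most four edges. So the total variation of $f(\cdot,x,y)$ on such a ball is at most $C$.

\emph{Step 2: spreading out the variation.} Let $d_{x,y}$ be the length metric on $\mathcal T$ with density $(R+1)^{-1}+|\partial_zf(z,x,y)|$. In this metric, $f(\cdot,x,y)$ is $1$-Lipschitz, and the original balls of radius $R+1$ have diameter at most $C$. For $x\neq0$, let $b(z,x,y)$ be the barycentre of $\nu(z,x/|x|)$ in the tree $(\mathcal T,d_{x,y})$. It is the unique minimizer of the mean squared distance. Hence it is equivariant, depends continuously on $(z,x,y)$, and lies in $B(z,R)$.

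In a tree, the barycentre is $1$-Lipschitz for the $L^1$-Wasserstein distance \cite[Theorem~6.3]{Stu}. So $d_{x,y}(b(z,x,y),b(z',x,y))\leq C\varepsilon$ whenever $d(z,z')\leq1$. Put
\[
f_1(z,x,y)=f\big(b(z,x,y),x,y\big).
\]
Since $b$ moves points by at most $R$, this map equals $*$ near $x=0$ and defines a map on $E_\Lambda$ which is constant at infinity. Sliding along geodesics gives a homotopy to $f$. For fixed $(x,y)$, the map $f_1$ varies by at most $C\varepsilon$ on unit balls of $\mathcal T$. Scalar multiplication commutes with the action of $\Lambda$. By uniform continuity, $f_1(z,\delta x,\delta y)$ is therefore $C\varepsilon$-slow for small $\delta>0$.
\end{proof}

The obstruction for a fixed subgroup comes from its cusps.

\begin{Lemma}\label{lem:cusp}
For each subgroup $\Lambda\subset\SL_2(\Z)$ of finite index, there are a finite set $S\subset\Lambda$ and $\varepsilon>0$ with the following property. If a continuous map $f\colon\R^n\to S^n$ is constant at infinity and $d(f(gx),f(x))\leq\varepsilon$ for all $g\in S$ and $x\in\R^n$, then $\deg f=0$.
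\end{Lemma}

\begin{proof}
We may assume that $\Lambda$ lies in the principal congruence subgroup of level three. Then it is torsion-free and its parabolic elements are unipotent. Let $\Sigma$ be the compact surface obtained by truncating the cusps of $\Lambda\backslash\mathbb H^2$, and let $E=(\tilde\Sigma\times\R^2)/\Lambda$. The holonomy around each boundary circle fixes a ray pointwise. Let $\hat\Sigma\subset E$ be the union of the zero section and of the half-cylinders swept out by these rays over $\partial\Sigma$.

The surface $\hat\Sigma$ is a locally finite cycle. By the Thom isomorphism, it is homologous to $e$ times a fibre, where $e$ is the Euler number of $E$ relative to the chosen rays. The circle bundle of $E$ double covers the unit tangent bundle of $\Sigma$, and the rays correspond to the normal directions pointing into the cusps. Thus $e=\pm\chi(\Sigma)/2\neq0$.

Let $\varphi\geq0$ be a compactly supported function on $\tilde\Sigma$ whose translates form a partition of unity. For $z\in\tilde\Sigma$ and $x\in\R^n$, let $f'(z,x)$ be the radial projection of $\sum_{g\in\Lambda}\varphi(g^{-1}z)f(g^{-1}x)$. Fix a compact set in $\tilde\Sigma$ which contains a fundamental domain and a lift of each boundary loop. If $S$ is large and $\varepsilon$ small, then $f'(z,x)$ is close to $f(x)$ for all $z$ in this set. So $f'$ is a well-defined map $E\times\R^{n-2}\to S^n$, constant at infinity, and its degree on $\hat\Sigma\times\R^{n-2}$ is $e\deg f$.

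For each $y\in\R^{n-2}$, the map $f'(\cdot,y)$ is constant on the zero section. It is nearly constant on each circle swept out by a point of a fixed ray. Collapsing the zero section and these circles maps $\hat\Sigma$ properly to a finite union $J$ of rays. The restriction of $f'$ to $\hat\Sigma\times\R^{n-2}$ is thus close to a map which factors through the $(n-1)$-dimensional complex $J\times\R^{n-2}$. Its degree is zero.
\end{proof}

\begin{Proposition}\label{prop:noslow}
For each connected covering $\bar X$ of $X_1$, there is $\varepsilon>0$ such that every $\varepsilon$-slow map $\bar X\to S^n$ has degree zero on each fibre.
\end{Proposition}

\begin{proof}
Write $\bar X=(\mathcal T\times\R^n)/H$ with $H\subset\Gamma_1$, and let $\Lambda$ be the image of $H$ in $F$. Then $\bar X$ is a bundle over the connected graph $\mathcal T/\Lambda$ with fibre $\R^n/(H\cap A)$. A map which is constant at infinity has the same degree on all fibres. This degree is zero if $\Lambda$ has infinite index.

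If $H\cap A\neq0$, then the fibre is a product $\R^{n-m}\times T^m$ with $m\geq1$. For small $\varepsilon$, an $\varepsilon$-slow map is nearly constant on the tori, so it has degree zero.

In the remaining case, each $g\in\Lambda$ is the linear part of a unique affine map $\hat g\in H$. Let $f\colon\R^n\to S^n$ be the restriction of an $\varepsilon$-slow map to the fibre over a vertex $z_0$. In $\bar X$, the points $(z_0,\hat gx)=(g^{-1}z_0,x)$ and $(z_0,x)$ are at a distance bounded independently of $x$. So are $(z_0,\hat gx)$ and $(z_0,gx)$. Hence $d(f(gx),f(x))\leq C_g\varepsilon$, and Lemma~\ref{lem:cusp} applies for small $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
(i) By Corollary~\ref{cor:model} and Propositions~\ref{prop:slow} and~\ref{prop:noslow}, $M_1$ is enlargeable and has no hyperspherical covering. The support of a slow map on $E_\Lambda$ embeds into $E_\Lambda/m\Z^n$ for large $m$. So finite coverings suffice.

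(ii) Let $M_2=M_{\Gamma_1*\Z}$, with the model $X_2=X_1\vee S^1$. For each $k\geq1$, take a $1/k$-slow map $f_k\colon E_{\Lambda_k}\to S^n$ from Proposition~\ref{prop:slow}. Choose a lift $o_k\in E_{\Lambda_k}$ of the base-point far from its support. Let the generator of $\pi_1S^1$ permute the points $o_k$ in one infinite cycle and fix all other lifts of the base-point. This turns $\bigsqcup_kE_{\Lambda_k}$ into a connected covering of $X_2$. Each $f_k$ extends to it by the constant map. So the corresponding covering of $M_2$ is hyperspherical.

Suppose that $M_2$ has a hypereuclidean covering. By Corollary~\ref{cor:model}, there is a proper Lipschitz map $\psi\colon\bar X_2\to\R^n$ of non-zero degree on some component of $\bar T$. This component is a fibre in a component $\bar X$ of the preimage of $X_1$. The maps $\kappa(\delta\psi)|_{\bar X}$ with $\delta\to0$ contradict Proposition~\ref{prop:noslow}.
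\end{proof}

\section{Essentiality and stable iso-enlargeability}\label{sec:stable}

In this section, we prove Theorem~\ref{thm:C}. One direction holds for all groups.

\begin{Proposition}\label{prop:essential}
If a closed connected oriented manifold $M$ is $\Ahat$-iso-enlargeable in dimension $j\geq1$, then the image of $\Ahat(M)\cap[M]$ has a non-zero component in $H_j(\B\pi_1M;\Q)$.
\end{Proposition}

\begin{proof}
Otherwise, this component vanishes already in a finite complex $X$, for a map $M\to X$ which is an isomorphism on $\pi_1$. Let $N\to M$ be a local isometry and $f\colon N\to S^j$ an $\varepsilon$-Lipschitz map which is constant at infinity. Let $\theta\colon S^j\to S^j$ be a map of degree one which collapses the ball $B(*,2)$ to $*$. Summing over the fibres of $N\to M$ gives a map
\[
\tau\colon M\to\mathrm{SP}^\infty(S^j)=K(\Z,j),\qquad\tau(x)=\sum_{v\mapsto x}\theta(f(v)).
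\]
It represents the push-forward of $f^*\omega$. So its pairing with $\Ahat(M)\cap[M]$ is the $\Ahat$-degree of $f$. It suffices to show that $\tau$ factors through $X$ up to homotopy when $\varepsilon$ is small.

Fix $x_0\in\tilde M$ and a large $R$. Let $v\in N$ lie over the image of $x_0$, with $d(f(v),*)\geq1$. Paths of length less than $1/\varepsilon$ lift to $N$ starting from $v$, since the lifts stay in the compact support of $f$. Loops of bounded length in $\tilde M$ contract through loops of bounded length. So for small $\varepsilon$, the projection $B(x_0,R)\to M$ has a unique lift $\lambda_v$ to $N$ with $\lambda_v(x_0)=v$.

Formula \eqref{eq:average}, applied to $f\circ\lambda_v$, defines a map $f_v'$ to $S^j$ on a fixed compact subset of $\tilde X$ whose interior maps onto $X$. This map is $C\varepsilon$-close to $f(v)$, so $\theta\circ f_v'=*$ unless $d(f(v),*)>3/2$. Replacing $x$ by $\gamma^{-1}x$ in the sum $\sum_v\theta(f'_v(x))$ only permutes its non-trivial terms, via $v\mapsto\lambda_v(\gamma x_0)$. Hence the sum defines a map $X\to\mathrm{SP}^\infty(S^j)$. Its pull-back to $M$ is homotopic to $\tau$, term by term along short geodesics.
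\end{proof}

For the converse, we use the families of contracting maps of Gromov and Lawson \cite[Section~13]{GL83} and of Connes, Gromov and Moscovici \cite{CGM}, which also appear in \cite{OAI,MWXYZ}. The additional observation is that the parameter space can be taken to be an open subset of $\R^k$. The total space of the family is then locally isometric to $M\times T^k$, although in general it is not a covering of it.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Proposition~\ref{prop:essential} and the K\"unneth formula show that (ii) implies (i).

Assume (i). There is a finite aspherical polyhedron $X$ with $\pi_1X=\Gamma$ and an equivariant choice of geodesics $\sigma_{ab}\colon[0,1]\to\tilde X$ from $a$ to $b$ such that
\[
d(\sigma_{ab}(t),\sigma_{a'b'}(t))\leq(1-t)\,d(a,a')+t\,d(b,b').
\]
Here $d$ is an invariant metric which is bi-Lipschitz to the simplicial one. In non-positive curvature, this is the convexity of the metric. For hyperbolic groups, we take for $\tilde X$ the injective hull \cite{Lang}.

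For large $k$, embed $X$ piecewise linearly into $\R^k$. Let $P$ be an open neighbourhood with a Lipschitz retraction $\varrho\colon P\to X$, and let $\tilde P\supset\tilde X$ be the induced flat $\Gamma$-covering. Choose $\delta>0$ such that the $2\delta$-balls in $\tilde P$ around points of $\tilde X$ are Euclidean balls. Define a $\Gamma$-invariant Lipschitz map $q\colon\tilde X\times\tilde P\to X_+\wedge S^k$ by
\[
q(p,y)=[p]\wedge\kappa\big((y-p)/\delta\big)\quad\text{if }y\in B(p,\delta),
\]
and by $q(p,y)=*$ otherwise. Let $u\colon M\to X$ be a Lipschitz classifying map. On $N=(\tilde M\times\tilde P)/\Gamma$, consider the maps
\[
q_t(x,y)=q\big(\sigma_{\tilde\varrho(y),\tilde u(x)}(t),\,y\big),\qquad0<t\leq1 .
\]
If $q_t(x,y)\neq*$, then $y$ is $\delta$-close to $\tilde X$ and $d(\tilde\varrho(y),\tilde u(x))\leq C/t$. So the maps $q_t$ are constant at infinity and homotopic to each other. Moreover, $q_t$ is $Ct$-Lipschitz in $x$ and $C$-Lipschitz in $y$.

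The map $q_1$ collapses $N$ onto a neighbourhood $M\times B^k$ of the graph of $u$ and then applies $u$. Since $TN$ is the pull-back of $TM\oplus\R^k$, the image of $\Ahat(N)\cap[N]$ under $q_1$ is the $k$-fold suspension of $u_*(\Ahat(M)\cap[M])$. By Serre's theorem, rational stable cohomotopy is rational cohomology. So for large $k$, some Lipschitz map $g\colon X_+\wedge S^k\to S^{j+k}$ is non-zero on the component of degree $j+k$. All maps $g\circ q_t$ then have non-zero $\Ahat$-degree.

Given $\varepsilon$, choose $t$ small and scale $P\subset\R^k$ by a large factor. Then $g\circ q_t$ is $\varepsilon$-Lipschitz, and $N\to M\times P\subset M\times\R^k\to M\times T^k$ is a local isometry. It remains to smooth the map and to pass to a suitable component of $N$.
\end{proof}

\section{Open problems}\label{sec:open}

In this section, we list three questions which our results leave open.

\subsection{Aspherical manifolds}
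Gromov \cite[Section~4]{Gro} noted that Question~\ref{q:gromov} is open even for aspherical manifolds. Our method does not decide this case. The universal covering of a closed aspherical manifold is never properly null-bordant over a finite model, so Proposition~\ref{prop:null} has no aspherical analogue.

\subsection{Iso-enlargeability versus essentiality}
By Proposition~\ref{prop:essential}, the chain \eqref{eq:chain} continues with rational essentiality. We know no example which separates the last two properties.

\begin{Question}
Is every rationally essential manifold iso-enlargeable, possibly after taking the product with a torus?
\end{Question}

By \cite{Kub}, a positive answer would imply that all rationally essential spin manifolds have non-zero maximal Rosenberg index.

\subsection{Bounded geometry}
The metrics in Theorem~\ref{thm:A} are not claimed to be bi-Lipschitz to the lifted metrics. By analogy with \cite{BW}, we expect that this can be achieved for a group for which the graphs in Lemma~\ref{lem:graph} are non-amenable.

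\end{document}
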